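\documentclass[12pt,english]{smfart}
\usepackage{smfthm,amssymb,bm,mathrsfs}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sh}{\mathsf{h}}
\numberwithin{equation}{section}

\title{Projective boundary calculus and scattering of Proca fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Borthwick's boundary calculus for tractor forms from Einstein metrics to all projectively compact metrics of order $2$. Its formal solution operator converges in the analytic category, and yields true solutions for all smooth data exactly when infinity is of de Sitter type. On any asymptotically de Sitter space-time with compact boundary, we then show that the map from the asymptotic data of a Proca field to its Cauchy data is an invertible Fourier integral operator, and we identify the asymptotic data of finite energy fields. The degree and the mass are arbitrary. For scalar fields this covers the resonant masses left open by Vasy.
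\end{abstract}

\begin{document}
\maketitle

\section{Introduction}

A compactification of space-time turns questions about the late-time behaviour of a field into boundary problems. In a projective compactification it is the family of unparametrised geodesics that extends to the boundary, and projective tractor calculus then supplies differential operators that are regular there. For this to describe asymptotics, one needs to know that the expansions which these operators generate belong to actual fields, and that every field is accounted for.

For projectively compact metrics of order $2$, Borthwick~\cite{B} developed an exterior tractor calculus in the spirit of the conformal boundary calculus of Gover, Latini and Waldron~\cite{GW,GLW}. When the metric is Einstein, he showed that the tractor Hodge Laplacian belongs to an $\mathfrak{sl}_2$-triple, extending to forms a result of Porath, and he deduced a formal solution operator for the Proca equation. He asked whether this operator has an analytical meaning, for instance as the symbol of a Fourier integral operator. This question is our first motivation.

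The second comes from scattering theory. On an asymptotically de Sitter space-time of dimension $d+1$, with conformal boundary $\{t=0\}$, a Klein-Gordon field of mass $m$ has two asymptotic data, attached to the powers $t^{d/2\pm\nu}$, where $\nu^2=d^2/4-m^2$. Vasy~\cite[Theorem 1.2]{V} proved that the scattering operator is a Fourier integral operator if $2\nu$ is not an integer, and for even metrics if $\nu$ is not an integer. He expected the same in the remaining, resonant, cases. For the wave equation on de Sitter space of even spatial dimension, and for related systems on nearby vacuum space-times, Cicortas~\cite{C1,C2} obtained sharp Sobolev estimates after a logarithmic renormalisation of the data. Massive forms on exact de Sitter space can be treated by separation of variables~\cite{LMW}.

In the present work we first remove the Einstein condition from the boundary calculus (Theorem~\ref{thm:algebra}). We then determine when the formal operator produces solutions (Theorem~\ref{thm:formal}): always if the metric and the data are analytic, and for all smooth data if and only if the boundary is of de Sitter type. In the latter case the formal series is indeed a principal symbol.

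Our main result, Theorem~\ref{thm:proca}, applies to these metrics and, more generally, to all asymptotically de Sitter metrics with compact boundary. A Proca $k$-form $\phi$ of mass $m\neq0$ corresponds to two freely chosen $k$-forms $a_-,a_+$ on the boundary. The correspondence is a Fourier integral operator and, for every real $s$,
\[
\|\phi|_{t=T}\|_{H^s}+\|\dd_M\phi|_{t=T}\|_{H^s}\asymp
\|a_-\|_{H^{s+\frac12+\re\nu}}+\|a_+\|_{H^{s+\frac12-\re\nu}},
\]
where $\nu^2=(\frac d2-k)^2-m^2$. For $s=0$ and $m^2>0$ the left-hand side is the energy norm. For $m=0$ the result holds modulo gauge (Theorem~\ref{thm:maxwell}). The scattering operator is therefore a Fourier integral operator for all degrees and masses (Corollary~\ref{cor:scattering}). To our knowledge this is new even for $k=0$, where it confirms Vasy's expectation.

Several ingredients are borrowed. The cone metric of Section~\ref{sec:calculus} is that of Fefferman and Graham~\cite[Chapter 4]{FG}, and its exterior calculus has been used by Branson and Gover~\cite{BG} and by Vasy~\cite{Vf}. The renormalisation of the data is that of Cicortas. The $C^\infty$ theory in Lemma~\ref{lem:smooth} is of a familiar kind~\cite{T,V}, and the microlocal study of Fuchsian hyperbolic operators goes back at least to~\cite{BLP}. The necessity of the de Sitter signature is a variant of the Lax-Mizohata argument~\cite{L,Mi}. The main new steps are a parametrix that is insensitive to resonances, and a reduction of the Proca system to one unconstrained equation.

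The text is divided as follows:
\begin{itemize}
\item in Section~\ref{sec:basic} we fix the geometric setting,
\item in Section~\ref{sec:calculus} we construct the boundary calculus,
\item in Section~\ref{sec:infinity} we solve a class of wave equations from infinity,
\item in Section~\ref{sec:proca} we apply this to the formal solution operator and to the Proca equation.
\end{itemize}

Throughout, $M$ has dimension $n=d+1\geq2$, fields are complex, and $\bbN=\{1,2,\dots\}$, $\bbN_0=\bbN\cup\{0\}$. We write $\dd_M,\delta_M$ for the differential and codifferential of $(M,g)$. Symbols $S^\mu$ and pseudodifferential operators $\Psi^\mu$ are of type $(1,0)$. For their calculus, and that of Fourier integral operators associated with canonical graphs, see~\cite{H}.

\section{The basic structures}\label{sec:basic}

\subsection{Projective compactifications of order 2}
Let $\overline M=M\cup\Sigma$ be a manifold with connected boundary $\Sigma$. A metric $g$ on $M$, of any signature, is projectively compact of order $2$ if the projective modification $\nabla_g+\frac{\dd\rho}{2\rho}$ of its Levi-Civita connection extends smoothly to $\Sigma$, for $\rho$ a boundary defining function.

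We use two facts due to \v Cap and Gover~\cite[\S2 and Theorem 7]{CG}. The parallel density $\sigma=|\omega_g|^{-2/(n+1)}$ extends to a defining density of weight $2$. Moreover $g=C\rho^{-2}\dd\rho^2+\rho^{-1}h$, where $C\neq0$ is constant, $h$ is smooth up to $\Sigma$, and $h|_{T\Sigma}$ is non-degenerate. We multiply $g$ by a constant, possibly negative, so that $C=-\frac14$.

\begin{lemm}\label{lem:normal}
There are a defining function and a product decomposition near $\Sigma$ for which
\begin{equation}\label{eq:normal}
g=-\frac{\dd\rho^2}{4\rho^2}+\frac{\gamma}{\rho},
\end{equation}
where $\gamma$ is a family of metrics on $\Sigma$, smooth in $\rho\geq0$.
\end{lemm}

\begin{proof}
Inverting $g$ in coordinates $(\rho,x^i)$ shows that $\rho^{-2}g^{\rho\rho}$, $\rho^{-2}g^{\rho i}$ and $\rho^{-1}g^{ij}$ are smooth, the first being $-4$ on $\Sigma$. After division by $\rho$, the equation $|\dd\log\rho+\dd\upsilon|_g^2=-4$ is thus a smooth first order equation for $\upsilon$, for which $\Sigma$ is non-characteristic. Solve it with $\upsilon|_\Sigma=0$ and replace $\rho$ by $e^\upsilon\rho$. The flow of the smooth field $-\frac14\rho^{-2}\operatorname{grad}\rho$ gives the decomposition.
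\end{proof}

We say that $\Sigma$ is of \emph{de Sitter type} if $\gamma$ is positive definite. With $t=\sqrt\rho$ we then have
\begin{equation}\label{eq:ads}
g=\frac{-\dd t^2+\gamma(t)}{t^2}.
\end{equation}
Any metric of this form, with $\gamma(t)$ Riemannian and smooth in $t\geq0$, is called \emph{asymptotically de Sitter}. This class is larger, since $\gamma(t)$ need not be even in $t$.

\subsection{Tractor forms}
Let $\mathcal C\to\overline M$ be the bundle of positive densities of weight $-1$, with Euler field $X$. Densities of weight $\omega$ are the functions on $\mathcal C$ that are homogeneous of degree $\omega$.

In the scale of a positive density $\tau$ of weight $1$, a section of $\Lambda^k\mathcal T^*(\omega)$ is a pair $(\mu,\xi)$ of forms of degrees $k-1$ and $k$ and of weight $\omega+k$~\cite[\S4]{B}. We identify it with the form $\frac{\dd\tau}{\tau}\wedge\mu+\xi$ on $\mathcal C$, which is compatible with the transformation rule $\hat\xi=\xi+\Upsilon\wedge\mu$. Tractor $k$-forms of weight $\omega$ are thus the $k$-forms on $\mathcal C$ on which $\mathcal L_X=\omega+k$. The exterior derivative of $\mathcal C$ sends $(\mu,\xi)$ to $((\omega+k)\xi-\dd_M\mu,\dd_M\xi)$, so it is the operator $\sD$ of~\cite{B}.

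\section{Exterior tractor calculus without the Einstein condition}\label{sec:calculus}

\subsection{The tractor metric}
Over $M$, put $\bm g=\frac{\dd\sigma^2}{4\sigma}+\sigma g$. If we write $\sigma=\tau^2\rho$, then~\eqref{eq:normal} gives
\[
\bm g=\rho\,\dd\tau^2+\tau\,\dd\tau\,\dd\rho+\tau^2\gamma .
\]
Hence $\bm g$ is smooth and non-degenerate on all of $\mathcal C$. We let $\sD^*$ be its codifferential.

The codifferential in~\cite{B} is defined instead by the metrisability tractor $H^{AB}$, whose inverse is $\frac{\dd\sigma^2}{f\sigma}+\sigma g$ with $f=\frac{4\operatorname{Scal}_g}{n(n-1)}$. When the scalar curvature is constant, in particular when $g$ is Einstein, $f=4$ and the two definitions agree.

\subsection{Operator algebra}
Let $\bm\omega$ and $\bm k$ be the weight and degree operators, and set
\[
\sI=\dd\sigma\wedge{},\quad \sI^*=-2\iota_X,\quad
\sx=\sigma,\quad \sy=\tfrac14\{\sD,\sD^*\},\quad \sh=\bm\omega+\tfrac{n+1}2 .
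\]

\begin{theo}\label{thm:algebra}
For every projectively compact metric of order $2$,
\begin{gather*}
[\sD,\sigma]=\sI,\qquad[\sD^*,\sigma]=\sI^*,\qquad\{\sI,\sI^*\}=-4\sigma,\\
\{\sD,\sI^*\}=-2(\bm\omega+\bm k),\qquad\{\sD^*,\sI\}=-2(\bm\omega+n+1-\bm k),
\end{gather*}
and $[\sx,\sy]=\sh$, $[\sh,\sx]=2\sx$, $[\sh,\sy]=-2\sy$.
\end{theo}

\begin{proof}
We have $X^\flat=\frac12\dd\sigma$ and $X\sigma=2\sigma$, which give the first line. The next identity is Cartan's formula. Since $X^\flat$ is closed and $\mathcal L_X\bm g=2\bm g$, the Levi-Civita connection of $\bm g$ satisfies $\nabla X=\mathrm{Id}$. Hence $\nabla_X=\mathcal L_X-\bm k=\bm\omega$, and for a $k$-form $A$,
\[
\sD^*(X^\flat\wedge A)=-(n+1-k)A-\nabla_XA-X^\flat\wedge\sD^*A .
\]
This is the fifth identity. Finally $4[\sy,\sx]=\{\sD,\sI^*\}+\{\sD^*,\sI\}=-4\sh$, and $\sx,\sy$ change the weight by $2$ and $-2$.
\end{proof}

\begin{rema}
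The change of tractor metric is needed. For any metric, the commutator of the Hodge Laplacian with $\sigma$ is $-2\nabla_{\operatorname{grad}\sigma}-\operatorname{div}\operatorname{grad}\sigma$. For $H^{AB}$ one has $\operatorname{grad}\sigma=\frac f2X$, and $\nabla X$ acquires a skew part proportional to $\dd f\wedge\dd\sigma$. In degrees $1\leq k\leq n$, the operators of~\cite{B} therefore satisfy $[x,\tilde y]=h$ only if the scalar curvature is constant.
\end{rema}

On sections of weight $\omega$, put $\nu=\omega+\frac d2$. In the scale $\tau$ and the coframe $(\frac{\dd\tau}\tau,\dd\rho,\dd x^i)$,
\begin{equation}\label{eq:y}
\sy=\rho\partial_\rho^2+(1-\nu)\partial_\rho-\tfrac14\gamma^{ij}\partial_i\partial_j+C\rho\partial_\rho+C^i\partial_i+C',
\end{equation}
with smooth matrices $C,C^i,C'$. Indeed, the second order part is given by $-\frac14\sigma^{-1}g^{-1}$. The coefficient of $\partial_\rho$ on $\Sigma$ is read from $\sy(\sigma A)=\sigma\sy A+(1-\nu)A$, for $A$ of weight $\omega-2$.

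\subsection{The Proca equation}
\begin{lemm}\label{lem:lift}
Let $\phi$ be a $k$-form on $M$, and put $w=\omega+k$, $p=d-2k$ and $m^2=-w(w+p)=\frac{p^2}4-\nu^2$. Then $\sy(\sigma^{w/2}\phi)=0$ if and only if $\delta_M\phi=0$ and
\begin{equation}\label{eq:proca}
\delta_M\dd_M\phi+m^2\phi=0 .
\end{equation}
\end{lemm}

\begin{proof}
As $\bm g$ is the cone over $g$ with radius $\sqrt\sigma$,
\[
\sD^*(\sigma^{\frac w2}\phi)=\sigma^{\frac w2-1}\delta_M\phi,\qquad
\sD(\sigma^{\frac w2}\phi)=\sigma^{\frac w2}\dd_M\phi+\tfrac w2\sI(\sigma^{\frac w2-1}\phi).
\]
The formula for $\{\sD^*,\sI\}$ then gives
\[
4\sy(\sigma^{\frac w2}\phi)=\sigma^{\frac w2-1}\big(\{\dd_M,\delta_M\}+m^2\big)\phi-\sigma^{\frac w2-2}\dd\sigma\wedge\delta_M\phi .
\]
The two terms are independent.
\end{proof}

A solution of~\eqref{eq:proca} is called a Proca field. If $m\neq0$ it automatically satisfies $\delta_M\phi=0$.

\section{The Cauchy problem at infinity}\label{sec:infinity}

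In this section $\Sigma$ is a closed manifold, $E\to\Sigma$ is a Hermitian bundle and $\gamma(t)$ is a family of Riemannian metrics, smooth in $t\geq0$. With $\theta=t\partial_t$ and $\re\nu\geq0$, we consider
\begin{equation}\label{eq:P}
P=\theta(\theta-2\nu)+t^2\Delta+t\,(B_0\theta+tB_1+B_2).
\end{equation}
Here $\Delta$ is a differential operator on $\Sigma$ with principal symbol $|\xi|^2_{\gamma(t)}$, and $B_0,B_1,B_2$ are classical pseudodifferential operators on $\Sigma$ of orders $0,1,0$. All depend smoothly on $t\geq0$.

\subsection{Asymptotic data}
Let $\ell(t)=t^{2\nu}\log t$ in the \emph{resonant} case $2\nu\in\bbN_0$, and $\ell(t)=t^{2\nu}$ otherwise. Let $\cA=C^\infty+\ell\,C^\infty$, a space of sections over $(0,T]\times\Sigma$, where $C^\infty$ means smooth up to $t=0$. We give it the quotient Fr\'echet topology. A section is \emph{flat} if it is smooth and vanishes to infinite order at $t=0$.

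If $u=u'+\ell u''\in\cA$, the Taylor coefficients $u'_j,u''_j$ at $t=0$ depend only on $u$. Fix a non-negative self-adjoint Laplace type operator $\Delta_0$ for $\gamma(0)$, which on forms will be the Hodge Laplacian, and let $\Lambda=(1+\Delta_0)^{1/2}$. The \emph{asymptotic data} of $u$ are
\[
\cR u=(u_-,u_+)=
\begin{cases}
(u'_0,\ u''_0)&\text{if }2\nu\notin\bbN_0,\\
(u'_0,\ u'_{2\nu}-(\log\Lambda)u''_0)&\text{if }2\nu\in\bbN,\\
(u''_0,\ u'_0-(\log\Lambda)u''_0)&\text{if }\nu=0.
\end{cases}
\]
The correction amounts to expanding in $\log(t\Lambda)$ instead of $\log t$. We write $\cR_Tu=(u,\theta u)|_{t=T}$ for the Cauchy data.

\begin{lemm}\label{lem:smooth}
Every smooth solution of $Pu=0$ on $(0,T]\times\Sigma$ lies in $\cA$. Both $(P,\cR)$ and $(P,\cR_T)$ are topological isomorphisms $\cA\to t\cA\oplus C^\infty(\Sigma;E)^2$. For any $\nu\in\mathbb C$, $P$ is bijective on flat sections.
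\end{lemm}

The proof is in Appendix~\ref{app}. On solutions, $\cR u\mapsto\cR_Tu$ is thus a topological automorphism $\mathbf P$ of $C^\infty(\Sigma;E)^2$. Let $\chi_\pm$ be the canonical transformations given by the flows of $\mp|\xi|_{\gamma(t)}$ from $t=0$ to $t=T$, that is, by the null geodesics of~\eqref{eq:ads}. Put
\[
\cH^r=H^{r+\re\nu}(\Sigma;E)\oplus H^{r-\re\nu}(\Sigma;E).
\]

\begin{theo}\label{thm:fio}
For small $T>0$, $\mathbf P$ is a sum of two Fourier integral operators associated with $\chi_\pm$, and $\mathbf P^{-1}$ is such a sum for $\chi_\pm^{-1}$. For every $r\in\bbR$, $\mathbf P$ extends to an isomorphism $\cH^r\to H^{r+\frac12}\oplus H^{r-\frac12}$.
\end{theo}

The rest of the section is devoted to the proof.

\subsection{Reduction to Bessel's equation along the rays}
Work in a chart over which $E$ is trivial, with $|\xi|$ large. For $T$ small, solve
\[
\partial_t\varphi=\pm|\partial_x\varphi|_{\gamma(t)},\qquad\varphi|_{t=0}=x\cdot\xi,\qquad0\leq t\leq2T .
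\]
The rays are the integral curves of $\partial_t-\varphi_t^{-1}\gamma^{ij}\varphi_j\partial_i$. Let $x_0(t,x,\xi)$ be the point where the ray through $(t,x)$ starts, and put $\lambda=|\xi|_{\gamma(0,x_0)}$ and $z=t\lambda$. In the coordinates $(z,x_0)$,
\[
\Theta:=\theta-t\varphi_t^{-1}\gamma^{ij}\varphi_j\partial_i=z\partial_z .
\]
Let $\cA_0=C^\infty([0,2])+\ell(z)C^\infty([0,2])$.

\begin{defi}
A matrix-valued amplitude $q(t,x_0,\xi)$ belongs to $\fS^\mu$ if:
\begin{enumerate}
\item for $z\geq1$, $|\Theta^l\partial_{x_0}^\alpha\partial_\xi^\beta q|\leq C_{l\alpha\beta}\,\lambda^{\mu-|\beta|}z^{\re\nu-\frac12}$ for all $l,\alpha,\beta$;
\item for $z\leq2$, $q$ is a symbol of order $\mu$ in $(x_0,\xi)$ with values in $\cA_0$.
\end{enumerate}
\end{defi}

The class is unchanged if $x_0$ is replaced by $x$, or $\lambda$ by the Euclidean norm of $\xi$. It is preserved by $\theta$, by $\partial_x$, and by multiplication by smooth functions of $(t,x,\xi)$ that are homogeneous of degree $0$.

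Let $B$ be a smooth family of classical operators of order $j$ on $\Sigma$. By the expansion of a pseudodifferential operator on an oscillating function, applied with $t$ as a parameter, $e^{-i\varphi}Be^{i\varphi}$ is multiplication by the principal symbol of $B$ at $(x,\varphi_x)$, plus an operator mapping $\fS^\mu$ to $\fS^{\mu+j-1}$. It is pseudolocal: the result has order $-\infty$ wherever the amplitude has. Using the equation for $\varphi$, we obtain
\[
e^{-i\varphi}Pe^{i\varphi}=\theta(\theta-2\nu)+2it\varphi_t\big(\Theta-\nu+\tfrac12+tC\big)+tR_1 .
\]
Here $C$ is a smooth matrix, homogeneous of degree $0$, and $R_1$ preserves each $\fS^\mu$.

Let the invertible matrix $J$ solve the regular transport equation $(t^{-1}\Theta+C)J=0$ with $J|_{t=0}=1$. Each of $\theta-\Theta$, $J-1$ and $|\varphi_t|/\lambda-1$ is $t$ times an operator preserving $\fS^\mu$. Therefore
\begin{equation}\label{eq:conj}
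\begin{gathered}
P(e^{i\varphi}Jq)=e^{i\varphi}\,\frac{|\varphi_t|}{\lambda}\,J\,(L_\pm+tR)q,\\
L_\pm=\Theta(\Theta-2\nu)\pm2iz\big(\Theta-\nu+\tfrac12\big)=e^{\mp iz}\big(\Theta(\Theta-2\nu)+z^2\big)e^{\pm iz},
\end{gathered}
\end{equation}
where $R$ is pseudolocal and preserves each $\fS^\mu$.

The kernel of $\Theta(\Theta-2\nu)+z^2$ has the basis $F_+=z^\nu H^{(1)}_\nu(z)$, $F_-=z^\nu H^{(2)}_\nu(z)$. By the asymptotics of the Hankel functions, $F_\pm=e^{\pm iz}\eta_\pm$, where $\eta_\pm$ is an elliptic classical symbol of order $\nu-\frac12$ at $z=\infty$. Lemma~\ref{lem:smooth} applies to this equation, with $\Sigma$ a point. In particular $\eta_\pm(z)\in\fS^0$.

\begin{lemm}\label{lem:solve}
If $r\in\fS^\mu$ vanishes near $t=2T$, there is $q\in\fS^{\mu-\frac12}$ with $L_\pm q=tr$. It is obtained linearly from $r$ at each fixed $(x_0,\xi)$.
\end{lemm}

\begin{proof}
We treat $L_+$. The Wronskian $F_+\Theta F_--F_-\Theta F_+$ is $Wz^{2\nu}$, with $W\neq0$ constant. Note that $tr=zr/\lambda$, and extend $r$ by zero. For $z\geq1$, variation of constants gives the solution
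\[
q=-\frac1{W\lambda}\left(\eta_+(z)\int_1^z\frac{\eta_-r}{\zeta^{2\nu}}\,\dd\zeta+\eta_-(z)\int_z^\infty e^{2i(\zeta-z)}\frac{\eta_+r}{\zeta^{2\nu}}\,\dd\zeta\right).
\]
The functions $G_\pm=\zeta^{-2\nu}\eta_\pm r$ are $O(\lambda^\mu\zeta^{-1})$, and remain so under $\zeta\partial_\zeta$, $\partial_{x_0}$ and $\lambda\partial_\xi$. As $z\leq2T\lambda$, the first integral and its corresponding derivatives are $O(\lambda^\mu\log\lambda)$.

The second integral is $\int_0^\infty e^{2i\zeta}G_+(z+\zeta)\dd\zeta$. Differentiating under the integral and integrating by parts once, we see that its $l$-th derivative in $z$ is $O(\lambda^\mu z^{-1-l})$, also after applying $\partial_{x_0}$ and $\lambda\partial_\xi$. Since $\lambda^{-1}\log\lambda=O(\lambda^{-1/2})$, condition (1) follows.

Now continue $q$ to $0<z\leq2$ as a solution. By Lemma~\ref{lem:smooth} for a point, it belongs to $\cA_0$ and depends linearly and continuously on $r/\lambda\in\cA_0$ and on its Cauchy data at $z=2$. These are symbols of order at most $\mu-\frac12$, which gives (2).
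\end{proof}

\subsection{Proof of Theorem~\ref{thm:fio}}
\emph{Construction of solutions.} Let $\psi$ belong to a finite partition of unity subordinate to the charts. Let $\tilde\psi$ be a cut-off in the same chart, equal to $1$ near $\operatorname{supp}\psi$. Let $\psi_T(t)$ equal $1$ on $[0,T]$ and vanish near $2T$. Starting from $q_0=\psi(x_0)\eta_\pm(z)$, use Lemma~\ref{lem:solve} to solve
\[
L_\pm q_{j+1}=-t\,\psi_T\,\tilde\psi(x_0)\,Rq_j,\qquad q_j\in\fS^{-j/2}.
\]
By induction each $q_j$ has order $-\infty$ for $x_0\notin\operatorname{supp}\psi$.

Let $q\sim\sum q_j$ be an asymptotic sum, formed with cut-offs in $|\xi|$. Since $L_\pm\fS^\mu\subset t\fS^{\mu+1}$, we have $(L_\pm+tR)q\in t\fS^{-\infty}$ for $t\leq T$. The substitution $z=t\lambda$ and multiplication by $e^{i\varphi}$ cost only a power of $\lambda$ in each seminorm of $\cA$. By~\eqref{eq:conj}, $P(e^{i\varphi}Jq)$ therefore decreases rapidly in $\xi$ with values in $t\cA$. Hence, if
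\[
K_\pm f=\sum_\psi(2\pi)^{-d}\int e^{i\varphi}Jq\,\widehat{\tilde\psi f}(\xi)\,\dd\xi,
\]
then $PK_\pm$ maps distributions continuously into $t\cA$. Subtracting $(P,\cR)^{-1}(PK_\pm f,0)$ from $K_\pm f$ gives exact solutions $E_\pm f$. Define
\[
\mathbf B(f_1,f_2)=\cR(E_+f_1+E_-f_2),\qquad\mathbf C(f_1,f_2)=\cR_T(E_+f_1+E_-f_2),
\]
so that $\mathbf P\mathbf B=\mathbf C$ on smooth sections.

\emph{The asymptotic data.} Take now $\lambda=|\xi|_{\gamma(0,x)}$ and $z=t\lambda$. Then $\varphi=x\cdot\xi\pm z+O(z^2/\lambda)$, so that for bounded $z$,
\begin{equation}\label{eq:inner}
e^{i\varphi}Jq=e^{ix\cdot\xi}\big(\psi(x)F_\pm(z)+\tilde q\big),
\end{equation}
where $\tilde q$ is a symbol of order $-\frac12$ with values in $\cA_0$. Let $\mathsf M$ be the $2\times2$ matrix whose columns are the asymptotic data of $F_+$ and $F_-$, computed with $\Lambda=1$. It is invertible, by Lemma~\ref{lem:smooth} for a point.

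In the non-resonant case $\ell(z)=\lambda^{2\nu}\ell(t)$, and~\eqref{eq:inner} gives
\begin{equation}\label{eq:B}
\mathbf B\in\begin{pmatrix}1&0\\0&\Lambda^{2\nu}\end{pmatrix}\big(\mathsf M+\Psi^{-1/2}\big).
\end{equation}
In the resonant case $\ell(z)=\lambda^{2\nu}\big(\ell(t)+t^{2\nu}\log\lambda\big)$. The coefficient of $\ell(t)$ in~\eqref{eq:inner} is $u_0''\in e^{ix\cdot\xi}S^{2\nu}$, and the coefficient of $t^{2\nu}$ contains the extra term $(\log\lambda)u''_0$. The symbol of $\log\Lambda$ is $\log\lambda$ modulo $S^{-1}$, so $(\log\lambda-\log\Lambda)u_0''\in e^{ix\cdot\xi}S^{2\nu-1/2}$. Thus~\eqref{eq:B} holds in this case too.

\emph{The Cauchy data.} At $t=T$ we have $q=\psi(x_0)\eta_\pm(T\lambda)$ modulo $S^{\re\nu-1}$. Hence $U_\pm f=E_\pm f|_{t=T}$ is a Fourier integral operator of order $\re\nu-\frac12$ associated with $\chi_\pm$. It is elliptic for small $T$. Indeed, the operators defined like $K_\pm$ but with amplitudes $\psi(x_0)J$ form a smooth family equal to the identity at $t=0$, and $\eta_\pm(T\lambda)$ is elliptic.

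Applying $\theta$ multiplies the principal symbol by $iT\varphi_t=\pm iT|\varphi_x|_{\gamma(T)}$. So, modulo smoothing operators,
\[
\mathbf C=\begin{pmatrix}1&1\\N_+&N_-\end{pmatrix}\begin{pmatrix}U_+&0\\0&U_-\end{pmatrix},
\]
where $N_\pm\in\Psi^1$ has principal symbol $\pm iT|\xi|_{\gamma(T)}$.

\emph{Conclusion.} The operators
\[
\mathbf B:(H^{r+\re\nu})^2\to\cH^r,\qquad\mathbf C:(H^{r+\re\nu})^2\to H^{r+\frac12}\oplus H^{r-\frac12}
\]
are thus bounded and have bounded parametrices $\mathbf B'$ and $\mathbf C'$. The first is pseudodifferential, and the second is a sum of Fourier integral operators associated with $\chi_\pm^{-1}$. Now
\[
\mathbf P=\mathbf C\mathbf B'+\mathbf P(1-\mathbf B\mathbf B'),\qquad
\mathbf P^{-1}=\mathbf B\mathbf C'+\mathbf P^{-1}(1-\mathbf C\mathbf C').
\]
The last term of each is smoothing, because $\mathbf P^{\pm1}$ is continuous on $C^\infty$. This proves the theorem.\qed

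\section{Asymptotic analysis of the Proca equation}\label{sec:proca}

\subsection{The meaning of the formal solution operator}
Let $g$ be projectively compact of order $2$, of any signature. On tractor forms of weight $\omega$ with $\nu=\omega+\frac d2\notin\bbN$, the formal solution operator of~\cite{GW,B} is
\[
\mathbb A=\sum_{j\geq0}\alpha_j\sx^j\sy^j,\qquad\alpha_j=\frac{(-1)^j}{j!\,(1-\nu)(2-\nu)\cdots(j-\nu)} .
\]
Theorem~\ref{thm:algebra} gives $\sy\sx^j\sy^j=\sx^j\sy^{j+1}+j(j-\nu)\sx^{j-1}\sy^j$ at this weight, so $\sy\mathbb A=0$ formally. By~\eqref{eq:y}, $\mathbb AA$ is the only power series solution with boundary value $A|_\Sigma$.

\begin{theo}\label{thm:formal}
Let $\nu\notin\bbN$ and $o\in\Sigma$.
\begin{enumerate}
\item If $\rho g+\frac{\dd\rho^2}{4\rho}$ and $A$ are real analytic up to $\Sigma$, then $\mathbb AA$ converges near $o$ to a solution of $\sy u=0$.
\item If $\Sigma$ is of de Sitter type, then for every smooth $A$ the series $\mathbb AA$ is the asymptotic expansion of a smooth solution near $o$. If $\Sigma$ is also compact, this solution exists on a collar, is unique, and is obtained from $A|_\Sigma$ by Fourier integral operators. Where $\rho|\xi|^2$ is bounded, their sum is pseudodifferential with principal symbol $\sum_j\alpha_j(\rho|\xi|_\gamma^2/4)^j$.
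\item If $\Sigma$ is not of de Sitter type, the boundary values of smooth solutions near $o$ form a meagre subset of the smooth data. This remains true if only one component of the boundary value is prescribed.
\end{enumerate}
\end{theo}

\begin{proof}
(1) On $\mathcal C$, $\sy$ is a fixed second order operator with analytic coefficients. Cauchy's estimates give $|\sy^jA|\leq C^{j+1}(2j)!$ in a complex neighbourhood of a point above $o$. As $|\alpha_j|\leq C^{j+1}(j!)^{-2}$, the series converges uniformly where $|\sigma|$ is small.

(2) Let $A'$ be a Borel sum of $\mathbb AA$, so that $\sy A'$ is flat. By~\eqref{eq:y}, $4\rho\sy$ has the form~\eqref{eq:P}, and flatness in $t$ and in $\rho$ are equivalent. If $\Sigma$ is compact, Lemma~\ref{lem:smooth} gives a unique flat correction of $A'$ to a solution. In general we cut off $\sy A'$ and extend the coefficients from a neighbourhood of $o$ to a torus.

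If $\re\nu\geq0$ and $\nu\neq0$, the solution $u$ has data $(A|_\Sigma,0)$. Otherwise $t^{-2\nu}u$ solves an equation~\eqref{eq:P} with parameter $-\nu$ and data $(0,A|_\Sigma)$. So Theorem~\ref{thm:fio} applies. By~\eqref{eq:inner} and~\eqref{eq:B}, the principal symbol for bounded $z$ is the even smooth solution of $(\Theta(\Theta-2\nu)+z^2)F=0$ with $F(0)=1$. This is $\sum\alpha_j(z^2/4)^j$.

(3) Choose coordinates and a covector $\xi$ with $\gamma^{ij}(0,x)\xi_i\xi_j=-\beta(x)^2$ near $o$, where $\beta>0$. Let $P'$ be the transpose of $4\rho\sy$ for the measure $\frac{\dd t}t\dd x$, its coefficients being extended beyond a neighbourhood of $t=0$. With $z=\lambda t$ and $\lambda\geq1$,
\[
e^{i\lambda x\cdot\xi}P'e^{-i\lambda x\cdot\xi}=L+\lambda^{-1}z^2R,\qquad L=\Theta(\Theta+2\nu)-\beta^2z^2 .
\]
Here $R$ is a differential operator in $\Theta=z\partial_z$ and $\partial_x$. Its coefficients are even in $z$, and all their derivatives are $O(1+z^2)$ uniformly in $\lambda$.

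Let $\mathcal B$ consist of the functions on $(0,\infty)$ that are Schwartz at infinity and equal $v'(z^2)+z^{-2\nu}v''(z^2)$ near $0$, with $v',v''$ smooth. If $-\nu\in\bbN_0$, the second term carries a factor $\log z$. Let $e(v)$ be the constant term of $(\Theta+2\nu)v$ at $z=0$.

Variation of constants at infinity and the Frobenius method at $0$ show that $L$ maps $\mathcal B$ onto $z^2\mathcal B$. Its kernel is spanned by $z^{-\nu}K_\nu(\beta z)$, on which $e$ is a non-zero multiple of $\Gamma(1-\nu)$. So $(L,e)$ is invertible, smoothly in $x$.

Fix a cut-off $\psi(x)\geq0$ with $\psi(o)>0$ and a basis covector $e^1$ of the fibre. For any $l$, iteration gives $V,V'$, supported in $\operatorname{supp}\psi$ and bounded in $C^\infty_x(\mathcal B)$ uniformly in $\lambda$, with
\[
e(V)=\psi e^1,\qquad(L+\lambda^{-1}z^2R)V=\lambda^{-l}z^2V' .
\]
Let $v$ be $e^{-i\lambda x\cdot\xi}V(x,\lambda t)$, cut off to small $t$. Let $u$ be a solution, smooth in $(\rho,x)$ on a compact half-ball $\Omega$ around $o$, and choose the cut-offs so that $v$ is supported inside $\Omega$. Green's formula reads
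\[
-\int_{t>\varepsilon}u\cdot P'v\,\frac{\dd t}t\dd x=\int_{t=\varepsilon}\big(u\cdot(\theta+2\nu)v-\theta u\cdot v-2t^2Cu\cdot v\big)\dd x .
\]

Take constant terms as $\varepsilon\to0$. Since $\nu\notin\bbN$ and $u$ is even in $t$, the right side gives $\int_\Sigma u^1\psi e^{-i\lambda x\cdot\xi}\dd x$. For the same reason the integrand on the left contains no term $\dd t/t$, so its finite part may be computed in the variable $z$. The cut-off in $t$ contributes $O(\lambda^{-\infty})\|u\|_{C^0}$. For a fixed integer $N>|\re\nu|$ we obtain
\[
\Big|\int_\Sigma u^1\psi\,e^{-i\lambda x\cdot\xi}\dd x\Big|\leq C_l\lambda^{-l}\|u\|_{C^N(\Omega)}\qquad\text{for every }l .
\]

Consider the Fr\'echet space of pairs $(f,u)$, with $f$ smooth on a fixed closed ball of $\Sigma$, $u$ a smooth solution on $\Omega$, and $u^1=f$ on $\Omega\cap\Sigma$. The projection $(f,u)\mapsto f$ is either open or has meagre range. If it were open, $f=e^{i\lambda x\cdot\xi}$ would have a preimage with $\|u\|_{C^N}\leq C\lambda^{N'}$ for a fixed $N'$. This contradicts the estimate. We conclude by taking a sequence of half-balls shrinking to $o$.
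\end{proof}

\subsection{Massive fields}
From now on $g$ is any asymptotically de Sitter metric~\eqref{eq:ads}, $\Sigma$ is closed and $T$ is small. Let $0\leq k\leq d$, $m^2\in\mathbb C$ and
\[
p=d-2k,\qquad\nu^2=\tfrac{p^2}4-m^2,\quad\re\nu\geq0,\qquad\kappa_\pm=\tfrac p2\pm\nu .
\]
We write $\dd,\delta,\Delta$ for the operators of $(\Sigma,\gamma(t))$ and $\|\cdot\|_s$ for the norm of $H^s(\Sigma)$. Decompose a $k$-form as
\[
\phi=a+\frac{\dd t}t\wedge b,\qquad\dd_M\phi=\dd a+\frac{\dd t}t\wedge c,\qquad c=\theta a-\dd b .
\]

\begin{theo}\label{thm:proca}
Let $m\neq0$. Every smooth Proca field on $(0,T]\times\Sigma$ satisfies $a\in t^{\kappa_-}\cA$ and $b\in t^{\kappa_-+2}\cA$. The map $\phi\mapsto(a_-,a_+)=\cR(t^{-\kappa_-}a)$ is a bijection onto $\Omega^k(\Sigma)^2$. For every $s\in\bbR$,
\[
\big(\|a\|_s+\|b\|_s+\|\dd a\|_s+\|c\|_s\big)\big|_{t=T}\asymp\|a_-\|_{s+\frac12+\re\nu}+\|a_+\|_{s+\frac12-\re\nu}.
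\]
The map $(a_-,a_+)\mapsto(a,c)|_{t=T}$ and its inverse are sums of Fourier integral operators associated with $\chi_\pm$ and with $\chi_\pm^{-1}$ respectively.
\end{theo}

\begin{proof}
Let $(\cdot,\cdot)_t$ be the $L^2$ pairing of $\gamma(t)$. Define the bundle endomorphism $K=O(t)$ by $\theta(f,f')_t=(Kf,f')_t$ for fixed $k$-forms $f,f'$. The space-time pairings of two $k$-forms and of their differentials are
\begin{gather*}
\int t^{-p}\big((a,a')_t-t^{-2}(b,b')_t\big)\frac{\dd t}t,\qquad
\int t^{-p}\big(t^2(\dd a,\dd a')_t-(c,c')_t\big)\frac{\dd t}t .
\end{gather*}
Integrating by parts, we find that~\eqref{eq:proca} is equivalent to
\begin{equation}\label{eq:split}
(\theta-p+K)c+t^2\delta\dd a+m^2a=0,\qquad m^2b=t^2\delta c .
\end{equation}
Eliminating $b$ leaves the unconstrained system
\begin{equation}\label{eq:ac}
\theta a=c+m^{-2}t^2\dd\delta c,\qquad\theta c=pc-m^2a-t^2\delta\dd a-Kc .
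\end{equation}

Let $\Pi=\Pi(t)$ be the $\gamma(t)$-orthogonal projection onto exact $k$-forms. Since $\dim\ker\Delta$ is constant, it is a smooth family of classical operators of order $0$. Differentiating $(\Pi f,\dd f')_t=(f,\dd f')_t$ gives
\begin{equation}\label{eq:Pi}
[\theta,\Pi]=\Pi K(1-\Pi).
\end{equation}
We make the change of unknowns
\[
u=(1-\Pi)a+\Pi c,\qquad v=(1-\Pi)c+\Pi(pc-m^2a).
\]
Its inverse is
\[
a=(1-\Pi)u+m^{-2}\Pi(pu-v),\qquad c=\Pi u+(1-\Pi)v .
\]
Note that $(1-\Pi)\dd=0$, $\Pi\delta=0$, $\dd u=\dd a$ and $\delta u=\delta c$. From~\eqref{eq:ac} and~\eqref{eq:Pi},
\begin{align*}
\theta u&=v-\Pi Kc+\Pi K(1-\Pi)(c-a)=v-\Pi Ku,\\
\theta v&=pv-m^2u-t^2\Delta u+t(Bu+B'v),
\end{align*}
with $B,B'$ smooth families of classical operators of order $0$. The error term in the first line does not involve $v$, so eliminating $v$ leaves the principal symbol unchanged. As $\theta(\theta-p)+m^2=(\theta-\kappa_-)(\theta-\kappa_+)$, the Proca equation is equivalent to an equation $PU=0$ of the form~\eqref{eq:P} for the single $k$-form $U=t^{-\kappa_-}u$. Lemma~\ref{lem:smooth} gives the expansions of $a$ and $c$, hence of $b$.

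At $t=T$, the pairs $(a,c)$ and $(U,\theta U)$ are related by an invertible operator of order $0$. Ellipticity of $\dd+\delta$ gives
\begin{align*}
\|a\|_s+\|b\|_s+\|\dd a\|_s+\|c\|_s&\asymp\|u\|_s+\|\delta u\|_s+\|\dd u\|_s+\|v\|_s\\
&\asymp\|U\|_{s+1}+\|\theta U\|_s .
\end{align*}
By Theorem~\ref{thm:fio}, this is equivalent to the norm of $\cR U$ in $\cH^{s+1/2}$.

It remains to compare $\cR U$ with $(a_-,a_+)$. We have
\[
t^{-\kappa_-}a=(1-\Pi)U+m^{-2}\Pi(\kappa_+-\theta-K)U .
\]
The projection $\Pi_0=\Pi(0)$ commutes with $\log\Lambda$, and $\kappa_+\kappa_-=m^2\neq0$. Therefore
\[
a_-=(1-\Pi_0+\kappa_-^{-1}\Pi_0)U_-,\qquad a_+=(1-\Pi_0+\kappa_+^{-1}\Pi_0)U_++QU_- .
\]
In the non-resonant case $Q=0$. In the resonant case $QU_-$ is a sum of operators of order $0$ applied to $U''_0$ and to the $U'_j$ with $j<2\nu$. The coefficient of $t^j$ in the Taylor expansion of~\eqref{eq:P} has tangential order at most $j$. By induction, $U'_j$ and $U_0''$ are thus obtained from $U_-$ by operators of order at most $j$ and $2\nu$. So $Q\in\Psi^{2\nu}$.

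The triangular map $\cR U\mapsto(a_-,a_+)$ is consequently an automorphism of every $\cH^r$, pseudodifferential together with its inverse. All the assertions now follow from Theorem~\ref{thm:fio}.
\end{proof}

By density the correspondence extends to fields of finite Sobolev regularity. Their data are still given by the coefficients of the expansion, now in the sense of distributions (Appendix~\ref{app}).

\begin{rema}
Suppose that $g$ is projectively compact and $\nu\notin\bbN_0$. Then~\eqref{eq:ac} is even in $t$. By Lemma~\ref{lem:lift}, the field with data $(a_-,0)$ has the expansion $\sigma^{-w/2}\mathbb AA$, where $w=-\kappa_-$ and
\[
A=\tau^w\Big(a_-+\frac1{2\kappa_+}\dd\rho\wedge\delta a_-\Big).
\]
Changing $\nu$ to $-\nu$ describes the field with data $(0,a_+)$. The two formal operators thus account for every smooth Proca field.
\end{rema}

\subsection{Massless fields}
\begin{theo}\label{thm:maxwell}
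Let $m=0$ and $u=(1-\Pi_0)a$. Then $\phi\mapsto\cR(t^{-\kappa_-}u)$ is a bijection from smooth solutions of~\eqref{eq:proca}, modulo exact forms, onto pairs of $\gamma(0)$-coclosed $k$-forms. For every $s\in\bbR$,
\[
\big(\|u\|_s+\|\dd a\|_s+\|c\|_s\big)\big|_{t=T}\asymp\|\cR(t^{-\kappa_-}u)\|_{\cH^{s+1/2}} .
\]
The data and $(u,c)|_{t=T}$ determine one another through Fourier integral operators as in Theorem~\ref{thm:proca}.
\end{theo}

\begin{proof}
Equations~\eqref{eq:split} still hold, and the second says $\Pi c=0$. Hence $c=(1-\Pi)\theta u$ and $(1-\Pi_0)c=\theta u$. Applying $1-\Pi_0$ to the first gives
\begin{equation}\label{eq:maxwell}
\theta(\theta-p)u+t^2(1-\Pi_0)\Delta u+(1-\Pi_0)K(1-\Pi)\theta u=0 .
\end{equation}

Conversely, let $u$ solve~\eqref{eq:maxwell} with $\Pi_0u=0$. Take $a=u$ and choose $b$ with $\dd b=\Pi\theta u$. Then $\Pi c=0$. The form $(\theta-p+K)c+t^2\delta\dd a$ is exact by~\eqref{eq:maxwell} and is annihilated by $\Pi$ by~\eqref{eq:Pi}, so it vanishes.

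Exact forms $\phi$ have $u=0$. If $u=0$, we may subtract an exact form to obtain $a=0$. Then $\dd b=-c=0$, and $\phi=\dd_M\int_T^tb\,\frac{\dd t}t$ is exact. Gauge classes therefore correspond to solutions of~\eqref{eq:maxwell} in $\ker\Pi_0$.

Extend the operator in~\eqref{eq:maxwell} by $\theta(\theta-p)+t^2\Pi_0\Delta$ on the range of $\Pi_0$. Since $[\Pi_0,\Delta]\in\Psi^1$, conjugation by $t^{\kappa_-}$ gives an operator of the form~\eqref{eq:P}. Both it and $\cR$ commute with $\Pi_0$, so Theorem~\ref{thm:fio} restricts to $\ker\Pi_0$. There $\|u\|_s+\|\dd u\|_s\asymp\|u\|_{s+1}$ and $\|c\|_s\asymp\|\theta u\|_s$.
\end{proof}

\subsection{The scattering operator}
Suppose that $(M,g)$ is globally hyperbolic, with past and future ends of the form~\eqref{eq:ads} over closed manifolds $\Sigma^-$ and $\Sigma^+$, in which the level sets of $t$ are Cauchy surfaces. This is the setting of~\cite{V}. Let $\mathbf S$ map the data of a field on $\Sigma^-$ to its data on $\Sigma^+$.

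\begin{coro}\label{cor:scattering}
For every $0\leq k\leq d$, $m^2\in\mathbb C$ and $r\in\bbR$, $\mathbf S$ is an isomorphism $\cH^r(\Sigma^-)\to\cH^r(\Sigma^+)$, the data being coclosed if $m=0$. It is a sum of two Fourier integral operators, associated with the flow along null geodesics from $\Sigma^-$ to $\Sigma^+$ in the two halves of the light cone.
\end{coro}

\begin{proof}
A field in Lorenz gauge near one Cauchy surface extends to $M$ as a solution of the normally hyperbolic equation $(\{\dd_M,\delta_M\}+m^2)\phi=0$. The condition $\delta_M\phi=0$ propagates, by uniqueness. For such equations, evolution between compact Cauchy surfaces preserves $H^s\oplus H^{s-1}$ and is a sum of two Fourier integral operators, one for each half of the cone~\cite[Chapter 5]{D}.

If $m\neq0$, apply this to $\phi$ and to $\dd_M\phi$. The field equations express their normal derivatives by first order tangential operators, so the norms of Theorem~\ref{thm:proca} on the two surfaces are equivalent. If $m=0$, use the Lorenz gauge representative with $a=u$, $b=0$, $\theta a=c$ and $\theta b=-t^2\delta u$ on the initial surface. Its Cauchy data lie in $H^{s+1}\oplus H^s$.

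Thus $\mathbf S$ is a product of three isomorphisms, each a sum of two Fourier integral operators. Each of these decompositions splits a solution, modulo smooth terms, into parts whose wave front sets lie in the two halves of the cone. Propagation of singularities preserves each half, so the products that mix the halves are smoothing.
\end{proof}

\section{Conclusion}
The boundary calculus for tractor forms exists on every projectively compact manifold of order $2$, and we have determined when its formal solutions are realised. At a compact boundary of de Sitter type, the asymptotic data parametrise Proca fields of every degree and mass, with exact Sobolev exponents.

We have not treated metrics whose own expansion contains logarithms, such as the vacuum metrics of~\cite{C2}. Nor do our results address Borthwick's other question, on compactifications of order $1$; for the Klein-Gordon equation in that setting, see~\cite{BH}.

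\appendix
\section{Proof of Lemma~\ref{lem:smooth}}\label{app}

\emph{Energy estimate.} Changing $B_1$, we may assume that $(\Delta u,u)=\|\nabla u\|^2_{\gamma(t)}$ for a fixed connection and a fixed measure on $\Sigma$. Put
\[
\mathcal E(u)^2=\|u\|^2+\|\theta u\|^2+t^2\|\nabla u\|^2_{\gamma(t)},\qquad\mathcal E_s=\mathcal E(\Lambda^su).
\]
The operator $\Lambda^sP\Lambda^{-s}$ is again of the form~\eqref{eq:P}, with the same $\nu$. Differentiating, we get
\begin{equation}\label{eq:energy}
|\theta\mathcal E_s|\leq(N+C_st)\mathcal E_s+\|\Lambda^sPu\|,
\end{equation}
where $N=2|\nu|+2$ does not depend on $s$. For $t>0$ the Cauchy problem is the usual well-posed one.

\emph{Flat sections.} A flat solution of $Pu=0$ satisfies $\mathcal E_0(t)\leq C(t/\varepsilon)^N\mathcal E_0(\varepsilon)$ for all $\varepsilon<t$, so it vanishes. If $r$ is flat, solve $Pu_\varepsilon=r$ with zero Cauchy data at $t=\varepsilon$. By~\eqref{eq:energy}, for $t\geq\varepsilon$,
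\[
\mathcal E_s(t)\leq C_s\int_0^t(t/t')^N\|r(t')\|_s\frac{\dd t'}{t'}=O(t^\infty),
\]
uniformly in $\varepsilon$. Applying~\eqref{eq:energy} to differences shows that $u_\varepsilon$ converges as $\varepsilon\to0$. The limit is flat, its higher $t$-derivatives being controlled by the equation. No condition on $\nu$ has been used.

\emph{Formal solutions.} For $f\in C^\infty(\Sigma;E)$,
\[
P(t^\mu f)\in\mu(\mu-2\nu)t^\mu f+t^{\mu+1}C^\infty .
\]
Differentiation in $\mu$ gives the leading terms of $P(t^\mu\log t\,f)$, namely $\mu(\mu-2\nu)t^\mu\log t\,f+2(\mu-\nu)t^\mu f$. Thus $P\cA\subset t\cA$.

Given $r\in t\cA$ and $\cR u$, the equation $Pu=r$ determines all the coefficients $u'_j,u''_j$ successively. If $2\nu\in\bbN$, the equation at order $t^{2\nu}$ determines $u''_0$, and $u_+$ then determines $u'_{2\nu}$. Borel's lemma and the result on flat sections show that $(P,\cR)$ is bijective.

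\emph{Expansion of solutions.} Let $\mathcal O^\mu$ be the space of sections whose derivatives $\theta^l\partial_x^\alpha$ are all $O(t^\mu)$. By~\eqref{eq:energy} and the equation, a smooth solution on $(0,T]\times\Sigma$ lies in $\mathcal O^{-N}$. It satisfies $\theta(\theta-2\nu)u=tQu$, where $Q$ preserves $\cA$ and each $\mathcal O^\mu$.

If $\mu\neq\re\kappa$, then $\theta-\kappa$ is onto on $\mathcal O^\mu$: integrate from $0$ if $\mu>\re\kappa$, and from $T$ otherwise. Moreover $\theta(\theta-2\nu)$ maps $\cA$ onto $t\cA$, and its kernel lies in $\cA$. So $u\in\cA+\mathcal O^\mu$ implies $u\in\cA+\mathcal O^{\mu+1}$, provided $\mu+1\notin\{0,2\re\nu\}$.

Starting from a generic $\mu<-N$ and using Borel's lemma, we obtain $u\in\cA$. It follows that $(P,\cR_T)$ is bijective. Both inverses are continuous by the open mapping theorem.

Finally, each step of this iteration uses finitely many tangential derivatives. For Cauchy data in $H^{s+1}\oplus H^s$ it therefore gives the same expansion, with distributional coefficients that depend continuously on the data.\qed

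\end{document}
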